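\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,booktabs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\re}{\operatorname{Re}}

\title{The symmetry breaking exponent for the mean chord length of a loop is $2\sqrt3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pick two points at random on a closed curve of length $2\pi$ and let $M_p$ be the mean $p$-th power of their distance. The circle is known to maximize $M_p$ for $0<p\le2$ but not for $p>3.5721$. Abrams, Cantarella, Fu, Ghomi and Howard raised the problem of what happens in between. We prove that, in every dimension, the circle is the only maximizer for $0<p\le2\sqrt3$ and that it is not a maximizer for any larger $p$.
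\end{abstract}

%==========================================
\section{Introduction}
%==========================================

For a closed rectifiable curve $\Gamma$ of length $2\pi$ in $\R^d$, $d\ge2$, parametrized by arc length, and for $p>0$ put
\[
M_p(\Gamma):=\frac1{4\pi^2}\int_0^{2\pi}\!\!\int_0^{2\pi}|\Gamma(s)-\Gamma(t)|^p\dd s\dd t .
\]
Let $C_p$ be the value for the unit circle. This article determines the exponents for which $M_p(\Gamma)\le C_p$ holds for every $\Gamma$.

For $0<p\le2$ the inequality holds, with equality only for the circle. The case $p=2$ goes back to Hurwitz \cite{Hu}. The whole range is due to L\"uk\H{o} \cite{Lu} in the plane and to Abrams, Cantarella, Fu, Ghomi and Howard \cite{ACFGH} in $\R^d$; see also \cite{EHL}. Question 5.1 of \cite{ACFGH} asks for the maximizers when $p>2$. The authors noted that a doubly covered segment beats the circle for $p>3.5721$, so the symmetry must break at some critical exponent. Their numerical experiments suggested that this happens above $3.3$.

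To our knowledge the circle has not been shown to maximize $M_p$ for any $p>2$. The bounds $2$ and $3.5721$ are still the ones given in the recent work of Ozawa \cite{Oz}. Second variations at the circle have been studied for two related functionals: chords spanning arcs of one fixed length \cite{EFH}, and moments about the center \cite{DKL}.

Our approach has some resemblance to Linde's work \cite{Li06,Li25} on the Ovals Conjecture of Benguria and Loss \cite{BL}, a conjecture for which Suragan has since given a proof \cite{Su}. Linde replaces arc length by a parameter in which the first Fourier components of the deviation from the circle vanish. He splits this deviation into a $\pi$-periodic and an anti-periodic part, and he combines this with a second view of the curve, taken from \cite{BL}, in which the unit tangent is multiplied by a weight. Similar features appear here, with ellipses in place of the circle. Our parameter is not the tangent angle, and the estimates are different. The parameter is selected by a fixed point argument in the spirit of Hersch \cite{He}. Expanding around the best-fitting member of a family is also a familiar device from stability theory \cite{BE}.

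%==========================================
\section{Result statement}
%==========================================

The central result is the inequality at the critical exponent.

\begin{theorem}\label{thm:1}
Let $p=2\sqrt3$. Every closed rectifiable curve $\Gamma$ of length $2\pi$ in $\R^d$ satisfies $M_p(\Gamma)\le C_p$, with equality only for a unit circle.
\end{theorem}

Smaller exponents do not follow from H\"older's inequality, because the chords of a circle have different lengths. A separate argument gives the complete range.

\begin{theorem}\label{thm:2}
For $0<p\le2\sqrt3$ the unit circle is, up to rigid motions, the only maximizer of $M_p$. For $p>2\sqrt3$ every ellipse of length $2\pi$ with sufficiently small positive eccentricity has $M_p>C_p$.
\end{theorem}

The value $2\sqrt3=3.4641\ldots$ agrees with the computations in \cite{ACFGH}, which show the maximizers leaving the circle between $p=3.462$ and $p=3.484$. By Theorem \ref{thm:1} and the Arzel\`a--Ascoli theorem, maximizers converge to the circle, up to rigid motions, as $p\downarrow2\sqrt3$. We do not identify them for $p>2\sqrt3$.

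Section \ref{sec:prelim} introduces the parametrization and the notation. Section \ref{sec:proof1} derives Theorem \ref{thm:1} from three lemmas, and Section \ref{sec:proof2} proves Theorem \ref{thm:2}. The three lemmas require explicit calculations, which occupy Sections \ref{sec:margin} to \ref{sec:linear}.

%==========================================
\section{Preliminaries}\label{sec:prelim}
%==========================================

\subsection{Notation}

Let $\Omega=\R/2\pi\mathbb Z$. Brackets $\av{\cdot}$ denote the mean over $\Omega$ or $\Omega^2$, and $\|f\|^2=\av{|f|^2}$. We regard $\R^d$ as a subspace of $\C^d=\R^{2d}$ with the real scalar product, and we identify $\C$ with the first coordinate. Put $h=p/2$ and $q=p-2$. Except in Section \ref{sec:proof2}, $p=2\sqrt3$.

For $k\in[0,1]$ write $x:=k^2$ and define the ellipse $E$ and its speed $\omega$ by
\[
E(t):=-i(e^{it}-ke^{-it}),\qquad \omega(t):=|E'(t)|=\sqrt{1+x+2k\cos2t}.
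\]
For $k=1$ this is a doubly covered segment. The chords of $E$ factorize:
\begin{equation}\label{eq:chord}
E(t+v)-E(t-v)=2\sin v\;E'(t).
\end{equation}

\subsection{The ellipse view}

\begin{lemma}\label{lem:view}
After a similarity transformation, every closed curve of finite positive length has a parametrization
\[
\Gamma=\lambda E+R,\qquad |\Gamma'|=\omega\ \text{ a.e.},
\]
with $k,\lambda\in[0,1]$, such that $R$ has no Fourier components of order $0$ or $\pm1$.
\end{lemma}

\begin{proof}
Fix an initial point. For $c\in\C$ with $|c|\le1$ parametrize the curve over $\Omega$ with speed proportional to $(1+\re(ce^{2it}))^{1/2}$. Let $X_c$ be the part of order $\pm1$ in the Fourier series of the velocity. Then
\[
|X_c(t)|^2=\alpha(c)+\re(\beta(c)e^{2it})
\]
with continuous functions $\alpha,\beta$ such that $|\beta|\le\alpha$. By Brouwer's theorem the map $c\mapsto(c+\beta)/(1+\alpha)$ has a fixed point, and there $\beta=\alpha c$.

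A shift of $t$ gives $c=2k/(1+x)$ with $k\in[0,1]$, and a dilation gives $|\Gamma'|=\omega$. Now $|X_c|=\lambda\omega$ for some $\lambda\ge0$. Hence the coefficients of $\cos t$ and $\sin t$ in $X_c$ are orthogonal vectors of lengths $\lambda(1\pm k)$, and $X_c=\lambda E'$ after an isometry. A translation removes the mean of $\Gamma$. Parseval's identity gives $\lambda\le1$.
\end{proof}

Write $H:=R'=\sum_{|n|\ge2}H_ne^{int}$. The condition $|\Gamma'|=\omega$ implies
\begin{equation}\label{eq:speed}
2\lambda E'\cdot H=(1-\lambda^2)\omega^2-|H|^2,\qquad \|H\|^2=(1-\lambda^2)(1+x).
\end{equation}

\subsection{Fourier coefficients}

Define real numbers $\omega_j=\omega_{-j}$, $W_j=W_{-j}$ and $V_j$ by
\[
\omega=\sum_j\omega_je^{2ijt},\qquad \omega^p=\sum_jW_je^{2ijt},\qquad \omega^qE'=\sum_jV_je^{i(2j+1)t},
\]
and put
\[
\gamma_j:=\frac{\av{|2\sin v|^p\cos2jv}}{C_p},\qquad
D_j:=\frac1{C_p}\av{|2\sin v|^p\,\frac{\sin(2j+1)v}{\sin v}}.
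\]
Then $\gamma_0=D_0=1$, $D_{-1-j}=-D_j$ and $2\gamma_j=D_j-D_{j-1}$. Integration by parts gives $D_j=\frac{j-h}{j+h}D_{j-1}$ for $j\ge1$. Thus $D_j<0$ for $j\ge1$, $\gamma_j>0$ for $j\ge2$, and
\begin{gather*}
D_1=-0.267949,\qquad D_2=-0.019238,\\
\gamma_1=-0.633975,\quad\gamma_2=0.124356,\quad\gamma_3=0.007042,\quad\gamma_4=0.001558 .
\end{gather*}
Decimal values of named constants and of Taylor coefficients stand for the exact numbers. Constants in bounds are rounded in the safe direction, and $[a,b]$ in a formula denotes some number in that interval. Gauss's formula gives $\sum_{j\ge0}D_j=h/(2h-1)$, so
\begin{equation}\label{eq:Dsum}
\sum_{j\ge m}|D_j|\le1.2971,\ 0.2971,\ 0.0292,\ 0.0099,\ 0.00475\quad\text{for }m=0,\dots,4.
\end{equation}

For $\alpha,\beta>0$ and $j\ge0$ the coefficient of $e^{2ijt}$ in $(1+ke^{2it})^\alpha(1+ke^{-2it})^\beta$ is
\begin{equation}\label{eq:series}
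k^j\sum_{a\ge0}\binom{\alpha}{j+a}\binom\beta a x^a .
\end{equation}
This covers $\omega_j$, $W_j$, $V_j$ and $V_{-j}$, with $(\alpha,\beta)=(\frac12,\frac12)$, $(h,h)$, $(h-1,h)$ and $(h,h-1)$. At $k=1$ one has $C_p=W_0=4.405552$ and
\[
\omega_j=\frac{4(-1)^{j-1}}{\pi(4j^2-1)},\qquad W_j=(-1)^jC_p\gamma_j,\qquad V_j=\tfrac12(-1)^jC_pD_j .
\]
In each of these series the terms with $a\ge2$ have one sign. So the tail, divided by its leading power, lies between its values at $x=0$ and $x=1$. This gives Table \ref{tab:coeff} and
\begin{equation}\label{eq:W0}
W_0\le1+3x+0.40193x^2+0.00363x^3 .
\end{equation}

\begin{table}[ht]
\centering
\begin{tabular}{lrrc}
\toprule
&$c_0$&$c_1$&$c_2$\\ \midrule
$\omega_0$&$1$&$1/4$&$[0.0156,0.0233]$\\
$\omega_1$&$1/2$&$-1/16$&$-[0.0078,0.0131]$\\
$\omega_2$&$-1/8$&$1/32$&$[0.0048,0.0089]$\\
$W_1$&$1.732051$&$1.098076$&$-[0.0358,0.0372]$\\
$W_2$&$0.633975$&$-0.098076$&$[0.0113,0.0120]$\\
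$V_2$&$-0.098076$&$0.071797$&$-[0.0149,0.0161]$\\
$V_1$&$0.732051$&$-0.169873$&$[0.0262,0.0281]$\\
$V_0$&$1$&$1.267949$&$-[0.0621,0.0652]$\\
$V_{-1}$&$1.732051$&$0.464102$&$[0.0055,0.0067]$\\
$V_{-2}$&$0.633975$&$-0.041452$&$-[0.0017,0.0023]$\\
$V_{-3}$&$-0.056624$&$0.013140$&$[0.0007,0.0012]$\\ \bottomrule
\end{tabular}
\caption{For $0\le k\le1$, the quantity with index $j$ equals $k^{|j|}(c_0+c_1x+c_2x^2)$.}
\label{tab:coeff}
\end{table}

To control the other coefficients, let $b_j=\binom{1/2}j$, $h_j=\binom hj$, $g_j=\binom{h-1}j$ and $\nu_j=(\sum_{l\ge j}\omega_l^2)^{1/2}$.

\begin{lemma}\label{lem:tails}
\begin{enumerate}
\item For $j\ge1$ one has $\omega_j=[0,1]\,b_jk^j$ and $V_j=[0,1]\,g_jk^j$. For $j\ge2$ both $W_j$ and $V_{-j}$ are of the form $[0,1]\,h_jk^j$.
\item For $j\ge3$ one has $|V_j|\le\frac12|g_j|k^{j-2}$ and $|V_{-j-1}|\le\frac12|g_j|k^{j+1}$. For all $j$ one has $|V_j|\le2.21k^{|j|}$.
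\item One has $\nu_5\le0.05k^5$ and
\begin{align*}
\nu_1&\le k(0.53-0.085x),&\nu_2&\le k^2(0.166-0.065x),\\
\nu_3&\le k^3(0.103-0.054x),&\nu_4&\le k^4(0.078-0.048x).
\end{align*}
\end{enumerate}
\end{lemma}

\begin{proof}
For $j>\alpha$, Euler's integral for the hypergeometric function expresses (\ref{eq:series}) as $\binom\alpha jk^j\,\mathbb E(1-x\xi)^\beta$. Here $\xi\in[0,1]$ has the beta distribution with parameters $j-\alpha$ and $1+\alpha$, whose mean is $(j-\alpha)/(j+1)$. This proves part 1.

For $V_j$ with $j\ge3$ the expectation is at most $1-x/2$, and $x(1-x/2)\le\frac12$. The rest of part 2 follows from $h_{j+1}=hg_j/(j+1)$ and Table \ref{tab:coeff}.

Jensen's inequality gives $\nu_j^2\le x^j\sum_{l\ge j}(b_l^2-x|b_lb_{l+1}|)$. These sums are known from $\sum_{l\ge0}b_l^2=4/\pi$ and $\sum_{l\ge0}b_lb_{l+1}=4/(3\pi)$. Part 3 follows by comparing squares.
\end{proof}

\subsection{Short-hand notation}

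Put
\[
J(\Gamma):=\frac1{C_p}\av{|\Gamma(s)-\Gamma(t)|^p\,\omega(s)\omega(t)},\qquad\Lambda:=\omega_0^{p+2}.
\]
The curve in Lemma \ref{lem:view} has length $2\pi\omega_0$, so Theorem \ref{thm:1} asserts that $J(\Gamma)\le\Lambda$. By (\ref{eq:chord}),
\begin{equation}\label{eq:JE}
J(E)=\sum_{j,l}\omega_j\omega_lW_{j+l}\gamma_{j-l}.
\end{equation}
Write $z=E(s)-E(t)$ and $\delta=R(s)-R(t)$. Let $\ell(s,t)$ be the smaller of the integrals of $\omega$ over the two arcs between $s$ and $t$. Define
\begin{align*}
L(R)&:=\frac1{C_p}\av{|z|^q\,z\cdot\delta\;\omega(s)\omega(t)},\\
Q_1(R)&:=\frac{2(p-1)}{3C_p}\av{|z|^q|\delta|^2\omega(s)\omega(t)},&
Q_2(R)&:=\frac{p-1}{3C_p}\av{\ell^q|\delta|^2\omega(s)\omega(t)}.
\end{align*}
Insert (\ref{eq:chord}) and $R(t+v)-R(t-v)=\sum_n\frac{2\sin nv}nH_ne^{int}$ into $L$. With $H_n^1$ the first coordinate of $H_n$, the result is $L(R)=\sum_{n\text{ odd}}G_n\re H_n^1$, where
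\begin{equation}\label{eq:G}
(2m+1)G_{2m+1}=\sum_a\omega_{m-a}F_a,\qquad F_a:=\sum_l\omega_lV_{a-l}D_{a+l}.
\end{equation}
Finally, we will use $\tau+2\sigma\cos2t$ as a Lagrange multiplier for the speed, with
\[
\sigma_*:=\frac{3\sqrt3-5}2=0.098076,\qquad\sigma:=k(\sigma_*+0.19x),\qquad\tau:=\frac{\Lambda-2k\sigma}{1+x}.
\]
Let $\eta_3=G_3-\sigma$, $\eta_{-3}=G_{-3}-k\sigma$, and $\eta_n=G_n$ for odd $|n|\ge5$. Then
\begin{equation}\label{eq:L}
L(R)=\av{2\sigma\cos2t\;E'\cdot H}+\sum\nolimits'\eta_n\re H_n^1,
\end{equation}
where $\sum'$ runs over the odd $n$ with $|n|\ge3$.

%==========================================
\section{Proof of Theorem \ref{thm:1}}\label{sec:proof1}
%==========================================

\subsection{Overview and main ideas}

At $p=2\sqrt3$ the functional is almost constant along the whole family of ellipses. Even the doubly covered segment falls short of the circle by less than two percent. We therefore evaluate $J$ accurately on this family and expand around the ellipse from Lemma \ref{lem:view}.

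Since $R$ has no first Fourier components, the prescribed speed penalizes $R$ more than the quadratic terms of $J$ reward it. The $\pi$-periodic part of $R$ does not enter the linear term, so it cannot produce a gain. The anti-periodic part can, but its gain is smaller than the deficit of the ellipse.

\subsection{Three estimates}

\begin{lemma}[Deficit of the ellipse]\label{lem:margin}
One has
\[
\Lambda-J(E)\ge x^2(0.0635-0.008x)\quad\text{and}\quad\tau\ge1+0.08x+0.45x^2 .
\]
\end{lemma}

\begin{lemma}[Quadratic terms]\label{lem:quadratic}
One has $Q_2(R)\le0.47\,\Lambda\|H\|^2/(1+x)$ and
\[
\mathcal B(R):=\av{(\tau+2\sigma\cos2t)|H|^2}-Q_1(R)-Q_2(R)\ge\sum\nolimits'd_n|H_n|^2,
\]
where $d_{\pm3}=0.725-0.584x+0.349x^2>0$ and $d_n=20.5/n^2$ for $|n|\ge5$.
\end{lemma}

\begin{lemma}[Linear term]\label{lem:linear}
One has $\sum'\eta_n^2/d_n\le x^2(0.0364-0.0048x)$.
\end{lemma}

\subsection{Putting the estimates together}

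The vector $\lambda z+\delta$ is a chord of $\Gamma$, so its length is at most $\ell$. Since $q\ge1$,
\[
|\lambda z+\theta\delta|^q\le(1-\theta)\lambda^q|z|^q+\theta\ell^q\qquad(0\le\theta\le1).
\]
The Hessian of $|w|^p$ is at most $p(p-1)|w|^q$. Taylor's formula with integral remainder therefore gives
\[
J(\Gamma)\le\lambda^pJ(E)+2h\lambda^{p-1}L(R)+h\lambda^qQ_1(R)+hQ_2(R).
\]
No smallness of $R$ is needed here. Put $u=1-\lambda^2$. By (\ref{eq:speed}) and (\ref{eq:L}),
\[
2\lambda L(R)\le2k\sigma u-\av{2\sigma\cos2t\,|H|^2}+2\lambda\sum\nolimits'|\eta_n||H_n| .
\]
The concavity of $y^{h-1}$ gives
\[
1-\lambda^p=h\int_{\lambda^2}^1y^{h-1}\dd y\ge hu\lambda^q+\tfrac12hu(1-\lambda^q).
\]
Combine these three inequalities and use $(\Lambda-2k\sigma)u=\tau\|H\|^2$ to obtain
\begin{align*}
\Lambda-J(\Gamma)\ge{}&\lambda^p(\Lambda-J(E))+h\lambda^q\Big(\mathcal B(R)-2\lambda\sum\nolimits'|\eta_n||H_n|\Big)\\
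&+h(1-\lambda^q)\big(\tfrac12\Lambda u-Q_2(R)\big).
\end{align*}
By Lemma \ref{lem:quadratic} the large bracket is at least $-\lambda^2\sum'\eta_n^2/d_n$ and the last bracket is at least $0.03\Lambda u$. Moreover,
\[
0.0635-0.008x-\sqrt3\,(0.0364-0.0048x)\ge0.0004 .
\]
Lemmas \ref{lem:margin} and \ref{lem:linear} now yield
\[
\Lambda-J(\Gamma)\ge0.0004\,\lambda^px^2+0.03\,h\Lambda(1-\lambda^q)(1-\lambda^2)\ge0 .
\]
Equality forces $\lambda=1$ and $k=0$. Then $R=0$ by (\ref{eq:speed}), and $\Gamma$ is a circle. \qed

%==========================================
\section{Proof of Theorem \ref{thm:2}}\label{sec:proof2}
%==========================================

\subsection{Overview and main ideas}

Above the critical exponent it is enough to expand (\ref{eq:JE}). Below it, we show that a suitably normalized deficit of any fixed curve is a non-increasing function of $p\in[2,2\sqrt3]$. Theorem \ref{thm:1} then settles this interval, and $0<p\le2$ is covered by the result of \cite{ACFGH} quoted in the introduction.

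\subsection{Exponents above $2\sqrt3$}

Formula (\ref{eq:JE}) holds for all $p>0$, with $\gamma_1=-\frac h{h+1}$ and $\gamma_2=\frac{h(h-1)}{(h+1)(h+2)}$. By (\ref{eq:series}),
\begin{equation}\label{eq:second}
\begin{split}
J(E)-\Lambda&=\Big(h^2+2h\gamma_1+\frac{\gamma_2}2-\frac h2\Big)x+O(x^2)\\
&=\frac{h(2h+1)(h^2-3)}{2(h+1)(h+2)}\,x+O(x^2).
\end{split}
\end{equation}
If $h>\sqrt3$, this is positive for small $x>0$.

\subsection{Exponents below $2\sqrt3$}

Parametrize $\Gamma$ by arc length, write $\Gamma'=\sum_{n\neq0}T_ne^{int}$, and let $\varepsilon=\sum_{|n|\ge2}|T_n|^2$. For $0<v\le\frac\pi2$ put $S=\sin v$, $P_n=\sin(nv)/(nS)$ and
\[
Y(t):=\frac{\Gamma(t+v)-\Gamma(t-v)}{2S}=\sum_nP_nT_ne^{int}.
\]
With $N(v)=1-\|Y\|^2$ and $\varphi_p(y)=\int_1^y(r^{p-1}-r)\dd r\ge0$, the normalized deficit is
\[
\Delta(p):=\frac{\pi\,(C_p-M_p(\Gamma))}{2^{p+1}p}=\int_0^{\pi/2}S^p\Big(\frac N2-\av{\varphi_p(|Y|)}\Big)\dd v .
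\]
Let $2<p\le2\sqrt3$. The functions $\partial_p\varphi_p$ and $\varphi_p$ vanish at $y=1$, and the quotient of their derivatives is the increasing function $y^q\log y/(y^q-1)$. So $\partial_p\varphi_p/\varphi_p$ increases with $y$. It is therefore at least its value at $y=0$, which is $\rho:=2/(pq)>0.394$. Hence
\begin{equation}\label{eq:Delta}
-\Delta'(p)\ge\int_0^{\pi/2}S^p\,\frac N2\log\frac1S\dd v-\int_0^{\pi/2}S^p\Big(\log\frac1S-\rho\Big)_+\av{\varphi_p(|Y|)}\dd v .
\end{equation}

\subsubsection*{The first integral}
For $n\ge2$ the number $nP_n$ is a sum of $n$ consecutive terms of a geometric sequence with ratio $e^{2iv}$. Splitting it into blocks of two and three terms shows that $|P_n|\le\max(|P_2|,|P_3|)$. Since $P_2=\cos v$ and $P_3=1-\frac43S^2$, this gives $1-P_n^2\ge\frac89S^2$ and $N\ge\frac89S^2\varepsilon$. As $p<4$, the first integral in (\ref{eq:Delta}) is at least
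\[
\frac{4\varepsilon}9\int_0^{\pi/2}S^6\log\frac1S\dd v=\frac{4\varepsilon}9\cdot\frac{5\pi}{32}\Big(\log2-\frac{37}{60}\Big)\ge0.0166\,\varepsilon .
\]

\subsubsection*{The second integral}
Only $S<e^{-\rho}$ contributes, so $v<\frac\pi4$ and $|Y|\le v/S<1.111$. One has $\varphi_p(y)\le\frac q2(1-y)^2$ for $y\le1$ and $\varphi_p(y)\le\frac q2\varphi_4(y)=\frac q8(y^2-1)^2$ for $y\ge1$. Also $P_n\ge-\frac14$, because $\sin r/r>-0.22$. Therefore
\[
\av{\varphi_p(|Y|)}\le0.56\,q\,\|\Gamma'-Y\|^2\le0.875\,q\,\varepsilon .
\]
Using $\mathrm dv\le\sqrt2\dd S$, the second integral is at most
\[
0.875\sqrt2\;\frac q{(p+1)^2}\,e^{-(p+1)\rho}\,\varepsilon\le0.0157\,\varepsilon .
\]
For the last step note that both factors depending on $p$ increase on $(2,2\sqrt3]$.

Thus $\Delta'\le0$. By Theorem \ref{thm:1}, $\Delta(p)\ge\Delta(2\sqrt3)>0$ unless $\Gamma$ is a unit circle. \qed

%==========================================
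\section{Proof of Lemma \ref{lem:margin}}\label{sec:margin}
%==========================================

We first show that the terms of (\ref{eq:JE}) with $|j|+|l|\ge3$ can be dropped. The remaining ones are then bounded by polynomials.

\subsection{Truncating the series}

For $j,l\ge1$ the four terms with indices $(\pm j,\pm l)$ add up to
\[
2\omega_j\omega_l\,(W_{j+l}\gamma_{j-l}+W_{j-l}\gamma_{j+l}).
\]
Sort the terms by $m=|j|+|l|$ and apply Lemma \ref{lem:tails}.
\begin{itemize}
\item All terms with $m=3$ are non-positive. They include $4\gamma_3\omega_1\omega_2W_1$. This is at most $-0.0028x^2$, since by Table \ref{tab:coeff}
\[
|\omega_1\omega_2W_1|\ge x^2(0.5-0.0756x)(0.125-0.0402x)(1.732+1.06x)\ge0.1x^2 .
\]
\item The terms with $m=4$ and $jl\ne0$ contribute at most
\[
\big(\tfrac1{32}(h_4+C_p\gamma_4)+\tfrac18(h_4\gamma_2+h_2\gamma_4)\big)x^2\le0.0012x^2 .
\]
\item For $m\ge5$ and $jl\ne0$ one has $|\omega_j\omega_l|\le\frac5{256}x^2$. Over the integers of either parity, $\sum|\gamma_j|\le1.29$ and $\sum|W_j|\le5.8$. Also $\sum_{m\ge5}|h_m|=|g_4|\le0.0236$ and $\sum_{m\ge5}\gamma_m=\frac12|D_4|\le0.00103$. So these terms contribute at most
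\[
\tfrac{10}{256}(1.29\cdot0.0236+5.8\cdot0.00103)x^2\le0.0015x^2 .
\]
\item The terms with $m\ge4$ and $jl=0$ contribute $4\omega_0\sum_{m\ge4}\omega_mW_m\gamma_m\le0.0001x^2$.
\end{itemize}
The total is non-positive. With $r:=2\omega_1/(k\omega_0)\le1$ it follows that
\begin{equation}\label{eq:trunc}
\frac{\Lambda-J(E)}{\omega_0^2}\ge\omega_0^p-W_0+2|\gamma_1|krW_1-\frac x2r^2(W_2+\gamma_2W_0)+4\gamma_2\frac{|\omega_2|}{\omega_0}W_2 .
\end{equation}

\subsection{Polynomial bounds}

Table \ref{tab:coeff} gives $|\omega_2|/\omega_0\ge\frac x8(1-\frac x2)$. Next,
\begin{equation}\label{eq:r}
r\ge r_0:=1-\tfrac38x+\tfrac1{16}x^2-\tfrac1{48}x^3\ge\tfrac23 .
\end{equation}
Indeed, the power series of $2\omega_1/k-r_0\omega_0$ starts with positive multiples of $x^3$ and $x^4$. For $n\ge5$ its coefficient is
\[
2b_nb_{n+1}-\big(b_n^2-\tfrac38b_{n-1}^2\big)-\tfrac1{16}\big(b_{n-2}^2-\tfrac13b_{n-3}^2\big)<0 .
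\]
This is checked directly for $n=5$, and for larger $n$ it follows from $b_j^2\ge\frac38b_{j-1}^2$, $j\ge4$. So the series divided by $x^4$ is decreasing. It vanishes at $x=1$, which proves (\ref{eq:r}).

We also need
\begin{equation}\label{eq:power}
\omega_0^p\ge1+\tfrac h2x+0.32087x^2+0.07942x^3+0.02167x^4+0.02096x^8 .
\end{equation}
Let $y=\omega_0-1=\sum_{j\ge1}b_j^2x^j\le0.274$. Taylor's formula to fifth order gives
\[
\omega_0^p\ge1+py+\tbinom p2y^2+\tbinom p3y^3+0.234y^4 .
\]
The right side is a power series in $x$ with non-negative coefficients. The first five are $1$, $h/2$, $0.320873$, $0.079420$ and $0.021680$. At $x=1$ one has $y=4/\pi-1$ and $\mathrm dy/\mathrm dx=1/\pi$, so the series has value $2.308970$ and derivative $1.999645$ there. Its remaining coefficients $a_n$ thus satisfy $\sum a_n\ge0.02096$ and $\sum na_n\le0.167<8\sum a_n$. Jensen's inequality gives $\sum a_nx^n\ge0.02096x^8$, which proves (\ref{eq:power}).

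\subsection{Conclusion}

The right side of (\ref{eq:trunc}) increases with $r\in[0,1]$, since $2|\gamma_1|kW_1\ge2x$ and $W_2+\gamma_2W_0<2$. Replace $r$ by $r_0$ and insert (\ref{eq:W0}), Table \ref{tab:coeff} and the bounds above. The term linear in $x$ cancels exactly, as in (\ref{eq:second}). Multiplying out and rounding the other coefficients down gives
\[
\frac{\Lambda-J(E)}{\omega_0^2}\ge\frac{x^2}{10^4}\big(702+31x-682x^2+221x^3-125x^4+23x^5+205x^6\big).
\]
The bracket exceeds $635-290x$. To see this, divide the difference by $(x-\frac78)^2$. The quotient has positive coefficients, and the linear remainder exceeds $4$ on $[0,1]$. Multiplication by
\begin{equation}\label{eq:square}
\omega_0^2\ge1+\tfrac12x+\tfrac3{32}x^2+\tfrac1{64}x^3
\end{equation}
gives the first claim. For the second one, (\ref{eq:power}) and (\ref{eq:square}) show that
\[
\Lambda-2k\sigma-(1+x)(1+0.08x+0.45x^2)\ge x\,(0.0898-0.0624x-0.1134x^2+0.1049x^3).
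\]
This is non-negative, because $0.1134x^2-0.1049x^3<0.02$. \qed

%==========================================
\section{Proof of Lemma \ref{lem:quadratic}}
%==========================================

All the quadratic forms are invariant under a shift of the parameter by $\pi$. Hence the $\pi$-periodic part of $R$ (even $n$) and the anti-periodic part (odd $n$) do not interact. We may assume that $R$ is of one type, and we label the two cases by $+$ and $-$. We bound $Q_1+Q_2$ by a single integral, which reduces the lemma to an estimate for a tridiagonal matrix.

Let $\mathrm d\mu=\omega\dd t/(2\pi\omega_0)$ be normalized arc length and $\bar R=\int R\dd\mu$. Note that $2(p-1)/C_p\le1.119$.

\subsection{The form $Q_2$}

The kernel $\ell^q$ is a convolution kernel in the arc length variable. Its Fourier coefficients are $\omega_0^qa_n$, where $a_n=\frac1\pi\int_0^\pi y^q\cos ny\dd y$. Here $a_0=\pi^q/(q+1)\le2.169$. For even $n\ne0$,
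\[
a_n=\frac1{\pi n^2}\int_0^\pi(y^q)''(1-\cos ny)\dd y\ge0 .
\]
For odd $n$, Parseval's identity gives $|a_n|\le a_0q/\sqrt{4q+2}\le1.133$. The shift by $\pi$ is also a shift by half the length of the curve. Therefore
\begin{equation}\label{eq:arc}
\frac13\iint\ell^q|\delta|^2\dd\mu\dd\mu\le2\omega_0^q\cdot
\begin{cases}0.723\,\big(\int|R|^2\dd\mu-|\bar R|^2\big)&(+),\\[2pt]
1.101\int|R|^2\dd\mu&(-).\end{cases}
\end{equation}
Now $\omega\le2$, and $\|R\|^2$ is at most $\frac14\|H\|^2$ or $\frac19\|H\|^2$, respectively. So $Q_2\le0.405\,\omega_0^{p-1}\|H\|^2$. Since $\omega_0^3\ge1+\frac34x\ge\frac78(1+x)$, the first claim follows.

\subsection{Reduction to a single integral}

Let $I=\int|E|^2\dd\mu=1+x(1-r)$. By (\ref{eq:r}), $1\le I\le1+x/3$. Young's inequality gives $\frac23|z|^q\le K:=0.308+0.4|z|^2$. Expanding the squares,
\[
\iint K|\delta|^2\dd\mu\dd\mu=2\int\big(0.308+0.4(|E|^2+I)\big)|R|^2\dd\mu+Z^\pm,
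\]
where
\begin{align*}
Z^+&=-2(0.308+0.8I)|\bar R|^2-1.6\,\bar R\cdot\int(|E|^2-I)R\dd\mu,\\
Z^-&=1.6\,\Big|\int E\otimes R\dd\mu\Big|^2 .
\end{align*}

In the case $+$, add the term with $\bar R$ from (\ref{eq:arc}) to $Z^+$. The coefficient of $|\bar R|^2$ is then at most $-2\cdot1.831$. Since $|E|^2=1+x-2k\cos2t$ and $\omega_2\le0$, one has $\int(|E|^2-I)^2\dd\mu\le2x$. Completing the square bounds the sum by $2\cdot0.175x\int|R|^2\dd\mu$.

In the case $-$, only the Fourier components of $\omega E$ of order $|n|\ge3$ enter $Z^-$. By Lemma \ref{lem:tails} their squared norm is at most $2(\nu_1+\nu_2)^2\le2(0.62k)^2$. So $Z^-$ contributes at most $0.69x\|R\|^2$ to $Q_1$.

By convexity $\omega_0^q\le1+0.4243x$. Also $|E|^2=2(1+x)-\omega^2$. Apart from the contribution of $Z^-$, the sum $Q_1+Q_2$ is therefore at most
\[
1.119\,\omega_0\av{\omega\,\big(B^\pm-0.4(\omega^2-1-x)\big)|R|^2},
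\]
where $B^+=1.831+1.016x$ and $B^-=2.209+1.001x$. The weight is a concave function of $\omega^2$, and we replace it by its tangent at $\omega^2=1+x$. Since $1.119\,\omega_0\sqrt{1+x}\le1.12+0.9x$, this yields
\[
Q_1+Q_2\le\av{(A^\pm+2\beta^\pm\cos2t)|R|^2}
\]
with
\begin{gather*}
A^+=2.051+2.786x+0.915x^2,\qquad A^-=2.475+3.8x+0.901x^2,\\
\beta^\pm=k(1.12+0.9x)\Big(\frac{B^\pm}{2(1+x)}-0.4\Big).
\end{gather*}
Here $A^-$ includes the term $0.69x$. As $(1.12+0.9x)/(1+x)$ lies in $[1.01,1.12]$, one has $\beta^+=[0.52,0.7]\,k$ and $\beta^-=[0.71,0.91]\,k$.

\subsection{The tridiagonal form}

There is no coupling between positive and negative $n$, and both signs give the same form. The positive indices contribute at least
\[
\sum_n\Big(\tau-\frac{A^\pm}{n^2}\Big)|H_n|^2-2\sum_nc_n|H_n||H_{n+2}|,\qquad c_n:=\sigma-\frac{\beta^\pm}{n(n+2)}\ge0 .
\]
With $\tilde\sigma=0.099+0.19x$ one has
\[
c_2\le k(0.034+0.19x),\qquad c_3\le k(0.051+0.19x),\qquad c_n\le k\tilde\sigma .
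\]
Estimate the mixed terms by
\begin{align*}
2c_2|H_2||H_4|&\le(0.034+0.19x)\big(\tfrac x3|H_2|^2+3|H_4|^2\big),\\
2c_3|H_3||H_5|&\le0.241x\,|H_3|^2+(0.051+0.19x^2)|H_5|^2,\\
2c_5|H_5||H_7|&\le\tilde\sigma\big(\tfrac x2|H_5|^2+2|H_7|^2\big),
\end{align*}
and all others by $\tilde\sigma(|H_n|^2+|H_{n+2}|^2)$. With the bound on $\tau$ from Lemma \ref{lem:margin}, the remaining coefficient of $|H_n|^2$ is at least
\[
\begin{array}{ll}
0.487-0.629x+0.157x^2>0&\text{for }n=2,\\
0.67-0.855x+0.392x^2>0&\text{for }n=4,\\
1-A^+/36-2\tilde\sigma>0&\text{for even }n\ge6,\\
0.725-0.584x+0.349x^2=d_3&\text{for }n=3,\\
0.85-0.122x+0.128x^2\ge0.82=d_5&\text{for }n=5,\\
0.652-0.568x+0.431x^2\ge0.46\ge d_n&\text{for odd }n\ge7 .
\end{array}
\]
This proves the second claim. \qed

%==========================================
\section{Proof of Lemma \ref{lem:linear}}\label{sec:linear}
%==========================================

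Only four of the numbers $F_a$ in (\ref{eq:G}) are of appreciable size. We enclose these four, bound the sum of the others, and then estimate the $G_n$.

\subsection{The four main coefficients}

For $-2\le a\le1$, evaluate the three terms of $F_a$ with $|l|\le1$ by Table \ref{tab:coeff}. The outcome is
\begin{equation}\label{eq:F}
\begin{aligned}
F_0&=1+0.91987x+[0.356,0.389]x^2+e_0,\\
F_{-1}&=-k\big(1.59808+0.42700x+[0.24,0.28]x^2\big)+e_{-1},\\
F_1&=-k\big(0.20577+0.06355x-[0.03,0.046]x^2\big)+e_1,\\
F_{-2}&=x\big(0.18653+0.06205x-[0.009,0.013]x^2\big)+e_{-2},
\end{aligned}
\end{equation}
where $e_a$ collects the terms with $|l|\ge2$. The exact value of the coefficient $0.20577$ is $8-\frac92\sqrt3=\frac12-3\sigma_*$.

For $|l|\ge2$ one has $|\omega_l|\le x/8$. Treat $l\ge2$ and $l\le-2$ separately, bound $V_{a-l}$ by Lemma \ref{lem:tails}, and sum $|D_{a+l}|$ by (\ref{eq:Dsum}). This gives
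\begin{align*}
|e_0|&\le\tfrac18(0.634\cdot0.0292+0.0981\cdot0.2971)k^4\le0.006k^4,\\
|e_{-1}|&\le\tfrac18(0.0567\cdot0.2971+0.7321\cdot0.0292)k^3\le0.005k^3,\\
|e_1|&\le\tfrac18(2.21\cdot0.0099+0.0208\cdot1.2971)k^3\le0.007k^3,\\
|e_{-2}|&\le\tfrac18(0.018\cdot1.2971+2.21\cdot0.0099)k^2\le0.006k^2 .
\end{align*}

\subsection{The other coefficients}

We claim that
\begin{equation}\label{eq:Ftail}
\sum_{a\ge2}|F_a|\le0.024k^2,\qquad\sum_{a\le-3}|F_a|\le0.024k^3 .
\end{equation}
Note that $\sum_{l\ge2}|b_l|=\frac12$. Also $\sum_{l\ge2}|b_lg_{l+2}|\le2|b_2g_4|\le0.0059$, because the ratio of consecutive terms is at most $l/(l+3)$. By Lemma \ref{lem:tails} and (\ref{eq:Dsum}), the contributions to the first sum are at most $k^2$ times
\[
\begin{array}{ll}
1.274\cdot0.0981\cdot0.0292&\text{from }l=0,\\[2pt]
\frac12\cdot0.7321\cdot0.0099&\text{from }l=1,\\[2pt]
\frac12\cdot2.21\cdot0.00475&\text{from }l\ge2,\\[2pt]
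\frac12\cdot0.0208\cdot0.2971&\text{from }l=-1,\\[2pt]
\frac12\cdot0.0059\cdot2\cdot1.2971&\text{from }l\le-2 .
\end{array}
\]
These numbers add up to less than $0.024$. For the second sum replace $(a,l)$ by $(-1-a,-l)$. This leaves $|\omega_lD_{a+l}|$ unchanged and turns $V_j$ into $V_{-1-j}$. The same five numbers are then upper bounds, and every term contains at least the power $k^3$.

\subsection{The modes $n=\pm3$}

By (\ref{eq:G}) and (\ref{eq:Ftail}),
\begin{align*}
3G_3&=\omega_0F_1+\omega_1F_0+\omega_2F_{-1}+\omega_3F_{-2}+[-0.013,0.013]k^3,\\
-3G_{-3}&=\omega_0F_{-2}+\omega_1F_{-1}+\omega_2F_0+\omega_3F_1+[-0.013,0.013]k^4 .
\end{align*}
Insert (\ref{eq:F}), Table \ref{tab:coeff} and $0\le\omega_3\le k^3/16$. Each factor has a fixed sign, so it is enough to multiply out the endpoint polynomials. One finds
\[
0.46x\le\frac{3G_3}k-3\sigma_*\le0.67x,\qquad0.73+0.06x\le\frac{3G_{-3}}x\le0.745+0.2x .
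\]
Consequently $|\eta_3|\le0.037k^3$ and $|\eta_{-3}|\le x(0.151-0.124x)$. This implies
\begin{equation}\label{eq:three}
\frac{\eta_3^2+\eta_{-3}^2}{d_3}\le x^2(0.032-0.0275x),
\end{equation}
because
\begin{multline*}
(0.032-0.0275x)\,d_3-0.037^2x-(0.151-0.124x)^2\\
=10^{-6}\big((1-x)(399-2147.5x+9704.5x^2)+107x^3\big)>0 .
\end{multline*}

\subsection{The modes $|n|\ge5$}

Apply the triangle inequality in $\ell^2$ to (\ref{eq:G}). Since $\sum_j\omega_j^2=1+x$, the bounds (\ref{eq:F}), (\ref{eq:Ftail}) and Lemma \ref{lem:tails} give
\begin{align*}
\Big(\sum_{n\ge5}n^2G_n^2\Big)^{1/2}&\le\nu_1|F_1|+\nu_2|F_0|+\nu_3|F_{-1}|+\nu_4|F_{-2}|+0.024k^2(1+0.55x)\\
&\le x\,(0.3+0.286x-0.042x^2-0.022x^3),\\
\Big(\sum_{n\le-5}n^2G_n^2\Big)^{1/2}&\le\nu_1|F_{-2}|+\nu_2|F_{-1}|+\nu_3|F_0|+\nu_4|F_1|+0.024k^3(1+0.55x)\\
&\le k^3(0.495+0.059x-0.007x^2-0.039x^3)\le0.52k^3 .
\end{align*}
The squares are at most $x^2(0.09+0.194x)$ and $0.271x^3$. Hence
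\[
\sum_{|n|\ge5}\frac{\eta_n^2}{d_n}\le\frac{x^2(0.09+0.465x)}{20.5}\le x^2(0.0044+0.0227x).
\]
Adding (\ref{eq:three}) proves Lemma \ref{lem:linear}. \qed

\begin{thebibliography}{99}
\bibitem{Hu} A. Hurwitz, Sur quelques applications g\'eom\'etriques des s\'eries de Fourier, Ann. Sci. \'Ecole Norm. Sup. (3) 19 (1902), 357--408.
\bibitem{Lu} G. L\"uk\H{o}, On the mean length of the chords of a closed curve, Israel J. Math. 4 (1966), 23--32.
\bibitem{ACFGH} A. Abrams, J. Cantarella, J. H. G. Fu, M. Ghomi and R. Howard, Circles minimize most knot energies, Topology 42 (2003), 381--394; arXiv:math/0105138.
\bibitem{EHL} P. Exner, E. M. Harrell and M. Loss, Inequalities for means of chords, with application to isoperimetric problems, Lett. Math. Phys. 75 (2006), 225--233.
\bibitem{Oz} M. Ozawa, Ropelength-filtered knot densities, arXiv:2604.23621.
\bibitem{EFH} P. Exner, M. Fraas and E. M. Harrell, On the critical exponent in an isoperimetric inequality for chords, Phys. Lett. A 368 (2007), 1--6.
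\bibitem{DKL} C. Dietze, A. Kachmar and V. Lotoreichik, Isoperimetric inequalities for inner parallel curves, arXiv:2311.18413.
\bibitem{Li06} H. Linde, A lower bound for the ground state energy of a Schr\"odinger operator on a loop, Proc. Amer. Math. Soc. 134 (2006), 3629--3635.
\bibitem{Li25} H. Linde, An improved bound for the ground state energy of a Schr\"odinger operator on a loop, arXiv:2504.20229.
\bibitem{BL} R. D. Benguria and M. Loss, Connection between the Lieb--Thirring conjecture for Schr\"odinger operators and an isoperimetric problem for ovals on the plane, Contemp. Math. 362 (2004), 53--61.
\bibitem{Su} D. Suragan, A proof of the Ovals Conjecture, arXiv:2611.31665.
\bibitem{He} J. Hersch, Quatre propri\'et\'es isop\'erim\'etriques de membranes sph\'eriques homog\`enes, C. R. Acad. Sci. Paris S\'er. A 270 (1970), 1645--1648.
\bibitem{BE} G. Bianchi and H. Egnell, A note on the Sobolev inequality, J. Funct. Anal. 100 (1991), 18--24.
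\end{thebibliography}

\end{document}
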